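\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[H\"older regularity of the temperature]{H\"older Regularity of the Temperature in Heat-Conducting Fluids:\\ a Short Proof via the Moser--Kruzhkov Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaudhuri, Mucha, Piasecki and Yang proved that the temperature $\theta$ of an admissible renormalized weak solution to the compressible Navier--Stokes--Fourier system with radiation is locally H\"older continuous, provided that it stays away from zero and the density is locally bounded. We give a short, self-contained proof of this theorem. A single $L^2$--$L^\infty$ estimate, applied first to $\theta^4$ and then to a logarithm, takes the place of two De Giorgi iterations and an intermediate value lemma. As a supplement, we show that for a continuous heat conductivity the H\"older exponent does not depend on the size of the density.
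\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the temperature of a viscous, compressible, heat-conducting fluid in a domain $\Omega\subset\RR^3$. Friction and compression heat the fluid, the flow carries the heat along, and conduction smooths it out. The question is whether the smoothing prevails when the density, which enters the heat capacity, is merely bounded and may vanish.

The density $\rho$, the velocity $u$ and the temperature $\theta$ obey the Navier--Stokes--Fourier system in $Q=(0,T)\times\Omega$. We write it with the balance of thermal energy as the third equation:
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{eq:mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb S,\label{eq:mom}\\
&\partial_t(c_v\rho\theta+\theta^4)+\dv\big((c_v\rho\theta+\theta^4)u\big)-\dv(\kappa(\theta)\nabla\theta)
=\mathbb S:Du-(\rho\theta+\tfrac13\theta^4)\dv u.\label{eq:heat}
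\end{align}
Here $Du$ is the symmetric part of $\nabla u$. The constitutive relations are those of Chaudhuri, Mucha, Piasecki and Yang \cite[Definition 1.1]{CMPY}. Of their conditions on the coefficients we keep only the following consequences.

\begin{itemize}[leftmargin=*]
\item \textbf{Pressure.} $P=\rho\theta+\rho^\gamma+\frac13\theta^4$, where $\gamma>1$, and $c_v=\frac1{\gamma-1}$.

\item \textbf{Viscosity.} $\mathbb S=\mu(\theta)\big(Du-\frac13(\dv u)\mathbb I\big)+\eta(\theta)(\dv u)\mathbb I$, where
\begin{equation}\label{c:visc}
0\le\mu(\theta)\le\overline\mu(1+\theta),\qquad 0\le\eta(\theta)\le\overline\eta(1+\theta).
\end{equation}

\item \textbf{Heat conductivity.} $\kappa$ is a Borel function with
\begin{equation}\label{c:kappa}
\theta^3\le\kappa(\theta)\le\theta^3+\overline\kappa(1+\theta).
\end{equation}
\end{itemize}

Our goal is a short proof of the main theorem of \cite{CMPY}, which concerns the following class of solutions. We leave out the initial and boundary conditions, since they play no role.

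\begin{definition}[Admissible weak solution]\label{def:weak}
A distributional solution $(\rho,u,\theta)$ of \eqref{eq:mass}--\eqref{eq:heat} in $Q$ is called admissible if, for some $q>3$ and $p>\frac52$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho\ge0$ and $\theta\ge0$;
\item $\theta\in L^\infty(0,T;L^5(\Omega))\cap L^2(0,T;H^1(\Omega))$ and $\nabla\theta^{5/2}\in L^2(Q)$;
\item $\rho\in L^q(Q)$, $u\in L^\infty(0,T;W^{1,q}(\Omega))$ and $|\nabla u|^2\in L^p(Q)$.
\end{enumerate}
\end{definition}

As in \cite{CMPY}, the solution is also required to be renormalized. This notion is recalled in Definition~\ref{def:renorm}.

\begin{theorem}[Local H\"older regularity, {\cite[Theorem 1.1]{CMPY}}]\label{thm:main}
Let $(\rho,u,\theta)$ be an admissible renormalized weak solution such that
\begin{equation}\label{hyp}
\rho\in L^\infty_{\rm loc}((0,T]\times\Omega),\qquad \theta\ge\underline\theta>0\ \text{ in }Q.
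\end{equation}
Then $\theta$ has a continuous representative, and on every compact set $\mathcal K\subset(0,T]\times\Omega$
\begin{equation}\label{est:main}
|\theta(t,x)-\theta(s,y)|\le C_{\mathcal K}\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big).
\end{equation}
The exponent $\alpha\in(0,1)$ depends only on $p$, $c_v$, $\overline\kappa$ and the quantities in \eqref{hyp}, namely $\underline\theta$ and a bound for $\rho$ near $\mathcal K$.
\end{theorem}

\begin{remark}
The statement in \cite{CMPY} also assumes $|u|^2\in L^p_{\rm loc}$. This is automatic, because $q>3$ makes $u$ locally bounded.
\end{remark}

\begin{remark}\label{rem:exponent}
The exponent constructed in \cite[Section 3]{CMPY}, denoted there by $\alpha_{\mathcal K}$, depends on $\mathcal K$ through local bounds for the solution. Ours depends on $\mathcal K$ only through the bound for $\rho$. Thus one exponent serves for all $\mathcal K$ if $\rho$ is bounded and, by Theorem~\ref{thm:exponent} below, also if $\kappa$ is continuous. When $\rho$ is unbounded and $\kappa$ is discontinuous, the exponent may vary with $\mathcal K$, in our proof as in that of \cite{CMPY}.
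\end{remark}

Let us compare the two proofs. De Giorgi's method was used by Mellet and Vasseur \cite{MV} and by Baer and Vasseur \cite{BV} to bound the temperature from below. It is also the basis of \cite{CMPY}, which follows Vasseur \cite{Vas} and Guerand \cite{Gue} and contains the only earlier proof of Theorem~\ref{thm:main} known to us. That proof has four stages. A first iteration bounds $\theta$ from above. A second iteration treats an auxiliary equation with a quartic polynomial under the time derivative. An intermediate value lemma is then derived from De Giorgi's isoperimetric inequality by slicing time. Finally, a counting argument is run over two families of dyadic truncations.

We use instead one inequality (Lemma~\ref{lem:renorm}) for convex monotone functions $\beta$ of the radiation energy $v=\theta^4$. The density is absorbed into an energy $E$, about which we need to know only that $\beta(v)\le E\le\Lambda\beta(v)$. The argument then runs as follows.
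\begin{itemize}[leftmargin=*]
\item[-] The class of functions $\beta$ is closed under taking powers. Moser's iteration therefore gives $\sup\beta(v)\le C\|\beta(v)\|_{L^2}$. With $\beta(v)=v$, this bounds the temperature.
\item[-] The class also contains a regularized logarithm of the distance from $v$ to its supremum or infimum. If this logarithm is at most $L$, then its $L^2$ norm is at most $C\sqrt L$. By the same estimate, so is its supremum. For large $L$ this reduces the oscillation.
\end{itemize}
The only outside tools are the inequalities of Sobolev and Poincar\'e.

The scheme is classical. The iteration and the use of the logarithm are due to Moser \cite{Mo60,Mo64}. The direct passage from the logarithm to H\"older continuity for parabolic equations is due to Kruzhkov \cite{Kr63,Kr64}; see \cite{BM} for an exposition. Our Section~\ref{sec:holder} is closest to the kinetic version of Guerand and Imbert \cite{GI}, which is related to earlier work of Wang and Zhang \cite{WZ}. Moser's iteration has been applied to temperature equations before, for instance in \cite{FRSZ}. Writing the renormalized heat flux as a gradient is also standard \cite{Fei,CMPY}. What we add is the choice of renormalizers $b'(\theta)=\beta'(\theta^4)$, and the observation that comparability of $E$ with $\beta(v)$ is enough for every step.

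The last part of the note is an application of the resulting estimate. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[An exponent independent of the density]\label{thm:exponent}
In the setting of Theorem~\ref{thm:main}, suppose that $\kappa$ is continuous. Then $\theta\in C^{\alpha/2,\alpha}_{\rm loc}((0,T]\times\Omega)$ for every $0<\alpha<\min\{1,2-\frac5p\}$.
\end{theorem}

We do not revisit the other results of \cite{CMPY}, namely the upper bound for $\theta$ under hypotheses weaker than \eqref{hyp} and the global existence of potential flows.

\smallskip
\textbf{Plan of the paper.} Section~\ref{sec:UB} contains the renormalized inequality and the $L^2$--$L^\infty$ estimate. In Section~\ref{sec:holder} we reduce the oscillation and finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:exponent} is proved in Section~\ref{sec:appl}, with a linear estimate deferred to Appendix~\ref{sec:app}.

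\section{Upper bound for the temperature}\label{sec:UB}

For $z_0=(t_0,x_0)$ we write $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$ and $Q_r=Q_r(0)$. Suprema, infima and oscillations are essential ones. H\"older's inequality and the embedding $H^1\subset L^6$ give the parabolic Sobolev inequality
\begin{equation}\label{sobolev}
\|f\|_{L^{10/3}(Q_s)}^2\le C\Big(\sup_{-s^2<t<0}\int_{B_s}f^2+\int_{Q_s}|\nabla f|^2\Big).
\end{equation}
By scaling, its constant does not depend on $s$.

\subsection{The renormalized inequality}

\begin{definition}\label{def:renorm}
An admissible weak solution is called renormalized if, for every $b\in C^2([0,\infty))$ which is constant for large arguments,
\begin{multline}\label{eq:renorm}
\partial_tE_b+\dv(E_bu)-\dv\big(b'(\theta)\kappa(\theta)\nabla\theta\big)+b''(\theta)\kappa(\theta)|\nabla\theta|^2\\
\le b'(\theta)\Big(\mathbb S:Du-\big(\rho\theta+\tfrac43\theta^4\big)\dv u\Big)+\eta_b(\theta)\dv u
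\end{multline}
in distributions, where $\eta_b(\theta)=\int_0^\theta4s^3b'(s)\,ds$ and $E_b=c_v\rho\,b(\theta)+\eta_b(\theta)$.
\end{definition}

In \cite[Definition 2.1]{CMPY} this inequality is tested with functions $\psi(x)\ge0$ and integrated between almost any two times. That form implies ours, since every nonnegative test function is a $C^1$ limit of finite sums of products $\xi(t)\psi(x)$ of nonnegative test functions.

Assume \eqref{hyp}. Fix a relatively open set $U$ with compact closure in $(0,T]\times\Omega$, and put
\[
v=\theta^4,\qquad a(s)=\frac{\kappa(s^{1/4})}{4s^{3/4}}.
\]
We have $u\in L^\infty(U)$. Applying \eqref{sobolev} to $\theta^{5/2}$ gives $\theta\in L^{25/3}(U)$, and so $v\in L^2(U)$. By \eqref{c:kappa} there is $\Lambda$, depending only on $c_v$, $\overline\kappa$, $\underline\theta$ and $\|\rho\|_{L^\infty(U)}$, such that
\begin{equation}\label{def:Lambda}
\frac14\le a(s)\le\Lambda,\qquad 1+\frac{c_v\|\rho\|_{L^\infty(U)}}{4s^{3/4}}\le\Lambda\qquad\text{for }s\ge\underline\theta^4.
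\end{equation}
From now on $C$ denotes constants depending only on $\Lambda$ and $p$, while $C_U$ may also depend on $U$, the coefficients and the solution. By \eqref{c:visc} and \eqref{hyp}, the function $g=C_U(|\nabla u|+|\nabla u|^2)\in L^p(U)$ satisfies
\begin{equation}\label{def:g}
|\dv u|\le g,\qquad |\mathbb S:Du|+\big(\rho\theta+\tfrac43\theta^4\big)|\dv u|\le gv\qquad\text{in }U.
\end{equation}

Let $Q'\subset U$ be a cylinder, and let $I\subset[\underline\theta^4,\infty)$ be a closed interval, possibly unbounded, with $v\in I$ a.e.\ in $Q'$. By a \emph{profile} we mean a positive convex function $\beta\in C^2(I)$ which attains its minimum at an endpoint $v_*$ of $I$. If $\beta$ is a profile, then so is $\beta^m$ for every $m\ge1$.

\begin{lemma}\label{lem:renorm}
Let $\beta$ be a profile such that $\beta''$ has bounded support. Then there are functions $E$ and $H$ on $Q'$ with
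\begin{equation}\label{compare}
\beta(v)\le E\le\Lambda\beta(v),\qquad 0\le H\le\Lambda\beta(v),\qquad|\nabla H|\le\Lambda|\nabla\beta(v)|,
\end{equation}
such that, in distributions,
\begin{equation}\label{master}
\partial_tE+\dv(Eu)-\Delta H+\tfrac14\beta''(v)|\nabla v|^2\le g\big(\beta(v)+v|\beta'(v)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\beta$ to a $C^2$ function on $[0,\infty)$ which is affine for large arguments, and set
\[
b(\theta)=\int_{v_*}^{\theta^4}\frac{\beta'(s)}{4s^{3/4}}\,ds,\qquad E=c_v\rho\,b(\theta)+\beta(v),\qquad H=\int_{v_*}^{v}a(s)\beta'(s)\,ds.
\]
We have $(s-v_*)\beta'(s)\ge0$ on $I$ and $\int_{v_*}^v\beta'\le\beta(v)$. Hence \eqref{compare} follows from \eqref{def:Lambda}.

Since $b'(\theta)=\beta'(\theta^4)$, the function $b$ is $C^2$ and affine for large arguments. To see that it may be used in \eqref{eq:renorm}, fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define $b_n$ by $b_n(0)=b(0)$ and $b_n'=b'\chi(\cdot/n)$. Then \eqref{eq:renorm} holds for $b_n$, we have $b_n=b$ on $[0,n]$, and $b_n'$, $b_n''$ are bounded uniformly in $n$. As $\theta^3|\nabla\theta|^2$, $v$ and $gv$ are integrable on $U$, dominated convergence gives \eqref{eq:renorm} for $b$.

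For this $b$,
\[
\eta_b(\theta)=\beta(v)-\beta(0),\qquad b'(\theta)\kappa(\theta)\nabla\theta=\nabla H,\qquad b''(\theta)\kappa(\theta)|\nabla\theta|^2=a(v)\beta''(v)|\nabla v|^2 .
\]
The constant $\beta(0)$ contributes the same term $-\beta(0)\dv u$ to both sides of \eqref{eq:renorm}. Thus \eqref{master} follows from \eqref{def:Lambda} and \eqref{def:g}.
\end{proof}

Next we pass to unit scale. Put
\[
\sigma=\min\{1,2-\tfrac5p\},\qquad N=\|u\|_{L^\infty(U)}+\|g\|_{L^p(U)},
\]
and fix $r_0\in(0,1]$ with $Nr_0^\sigma\le1$. Let $Q_{4r}(z_0)\subset U$ and $r\le r_0$. We compose all functions with $(t,x)\mapsto(t_0+r^2t,x_0+rx)$, multiply $u$ by $r$ and $g$ by $r^2$, and keep their names. This leaves \eqref{compare} and \eqref{master} unchanged. They now hold on $Q'=Q_4$, and
\begin{equation}\label{small}
\|u\|_{L^\infty(Q_4)}+\|g\|_{L^p(Q_4)}\le\varepsilon:=Nr^\sigma\le1.
\end{equation}
Corollary~\ref{cor:energy} and Theorems~\ref{thm:max} and \ref{thm:osc} refer to these rescaled functions.

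\begin{coro}[Energy inequality]\label{cor:energy}
For every profile $\beta$ and all $1\le s<S\le4$,
\begin{equation}\label{energy}
\sup_{-s^2<t<0}\int_{B_s}\beta(v)+\int_{Q_s}\beta''(v)|\nabla v|^2\le\frac{C}{(S-s)^2}\int_{Q_S}\Big((1+g)\beta(v)+gv|\beta'(v)|\Big).
\end{equation}
\end{coro}

\begin{proof}
Suppose first that $\beta''$ has bounded support. Take a cutoff $0\le\zeta\le1$ which equals $1$ on $Q_s$, vanishes near the parabolic boundary of $Q_S$, and satisfies $|\partial_t\zeta|+|\nabla\zeta|+|\Delta\zeta|\le C(S-s)^{-2}$. Testing \eqref{master} with $\zeta$ up to time $t$ gives, for a.e.\ $t$,
\begin{multline*}
\int_{B_S}(E\zeta)(t)+\frac14\int_{-S^2}^t\int_{B_S}\beta''(v)|\nabla v|^2\zeta\\
\le\int_{Q_S}\Big(E\,|\partial_t\zeta+u\cdot\nabla\zeta|+H|\Delta\zeta|+g\big(\beta(v)+v|\beta'(v)|\big)\Big).
\end{multline*}
Now \eqref{energy} follows from \eqref{compare} and $|u|\le1$.

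In the remaining case $I=[v_*,\infty)$. Let $\beta_n$ have the same value and slope as $\beta$ at $v_*$, and let $\beta_n''=\beta''\chi(\cdot/n)$. Then $\beta_n$, $\beta_n'$, $\beta_n''$ are nonnegative and increase to $\beta$, $\beta'$, $\beta''$. We apply \eqref{energy} to $\beta_n$ and use monotone convergence.
\end{proof}

\subsection{The upper-bound theorem and its proof}

\begin{theorem}\label{thm:max}
Let $\Phi$ be a profile with $\|gv\,\Phi'(v)/\Phi(v)\|_{L^p(Q_2)}\le1$. Then $f=\Phi(v)$ satisfies
\[
\sup_{Q_1}f\le C\|f\|_{L^2(Q_2)}.
\]
\end{theorem}

\begin{proof}
Put $G=1+g+gv|\Phi'(v)|/\Phi(v)$, so that $\|G\|_{L^p(Q_2)}\le C$. For $m\ge\frac65$ the profile $\beta=\Phi^m$ satisfies
\[
\beta''(v)|\nabla v|^2\ge m(m-1)f^{m-2}|\nabla f|^2\ge\tfrac23|\nabla f^{m/2}|^2,\qquad(1+g)\beta(v)+gv|\beta'(v)|\le mGf^m.
\]
Let $p'=\frac p{p-1}$. We combine \eqref{sobolev} for $f^{m/2}$ with \eqref{energy} and H\"older's inequality. For $1\le s<S\le2$ this gives
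\[
\|f^m\|_{L^{5/3}(Q_s)}\le\frac{Cm}{(S-s)^2}\int_{Q_S}Gf^m\le\frac{Cm}{(S-s)^2}\|f^m\|_{L^{p'}(Q_S)}.
\]
The assumption $p>\frac52$ means that $\nu:=\frac5{3p'}>1$. Take $m_j=2\nu^j/p'>\frac65$ and $s_j=1+2^{-j}$ for $j\ge0$. The norms $A_j=\|f\|_{L^{2\nu^j}(Q_{s_j})}$ then obey
\[
A_{j+1}\le(C4^jm_j)^{1/m_j}A_j.
\]
The product of these factors converges, because $m_j$ grows geometrically. Hence $\sup_{Q_1}f\le\limsup_jA_j\le CA_0$.
\end{proof}

\begin{coro}\label{cor:bounded}
$\theta\in L^\infty_{\rm loc}((0,T]\times\Omega)$.
\end{coro}

\begin{proof}
By \eqref{small}, Theorem~\ref{thm:max} applies to $\Phi(s)=s$ on $I=[\underline\theta^4,\infty)$. Since $v\in L^2(U)$, the function $v$ is bounded on $Q_r(z_0)$ whenever $Q_{4r}(z_0)\subset U$ and $r\le r_0$. Every point of $U$ has such a cylinder as a relative neighborhood, and $U$ is arbitrary.
\end{proof}

\section{H\"older continuity of the temperature}\label{sec:holder}

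\subsection{The logarithm and oscillation reduction}

We now apply Theorem~\ref{thm:max} a second time.

\begin{theorem}\label{thm:osc}
There is $\delta\in(0,\frac12)$, depending only on $\Lambda$ and $p$, such that
\[
\osc_{Q_1}v\le\max\Big\{(1-\delta)\osc_{Q_4}v,\ \frac\varepsilon\delta\sup_{Q_4}v\Big\}.
\]
\end{theorem}

\begin{proof}
We fix $\delta$ at the end; no constant below depends on it. Write $\omega=\osc_{Q_4}v$ and $M=\sup_{Q_4}v$. We may assume that $\varepsilon M<\delta\omega$, since otherwise the claim is trivial. In particular $\omega>0$ and $\varepsilon<\delta$.

Let $I=[M-\omega,M]$. The two affine bijections $I\to[0,1]$ add up to $1$. So one of them, say $\ell$, satisfies $\ell(v)\ge\frac12$ on a set $A$ which fills at least half of $(-9,-4)\times B_3$. Define
\[
\Phi(s)=2-\log(\ell(s)+\delta),\qquad f=\Phi(v),\qquad L=2-\log\delta.
\]
Then $\Phi$ is a profile, and
\[
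\Phi''=(\Phi')^2,\qquad 1\le f\le L\ \text{ in }Q_4,\qquad f\le3\ \text{ on }A.
\]
Moreover $|\Phi'|\le1/(\delta\omega)$, so \eqref{small} gives
\begin{equation}\label{errors}
\|gv\,\Phi'(v)\|_{L^p(Q_4)}\le\frac{\varepsilon M}{\delta\omega}\le1,\qquad\|uf\|_{L^\infty(Q_4)}+\|gf\|_{L^p(Q_4)}\le\delta L\le2.
\end{equation}

\textbf{Step 1: $f$ is close to its spatial mean.} Fix $0\le\psi\in C_c^\infty(B_3)$ with $\int\psi=1$, and let $\bar f(t)=\int f(t,x)\psi(x)\,dx$. Since $\Phi''(v)|\nabla v|^2=|\nabla f|^2$, the energy inequality \eqref{energy} and \eqref{errors} yield $\int_{Q_3}|\nabla f|^2\le CL$. Poincar\'e's inequality on $B_3$, applied at each time, then gives
\begin{equation}\label{poincare}
\|f-\bar f\|_{L^2(Q_3)}\le C\|\nabla f\|_{L^2(Q_3)}\le C\sqrt L.
\end{equation}

\textbf{Step 2: the mean is at most $C\sqrt L$.} Test \eqref{master}, for $\beta=\Phi$, with $\psi$. By \eqref{compare}, \eqref{errors} and \eqref{poincare}, for a.e.\ $-9<\tau<-4<t<0$,
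\begin{align*}
\bar f(t)\le\int E(t)\psi&\le\int E(\tau)\psi+C\int_{Q_3}\big(|u|f+|\nabla f|+gf+gv|\Phi'(v)|\big)\\
&\le\Lambda\bar f(\tau)+C\sqrt L.
\end{align*}
For $(\tau,x)\in A$ we have $\bar f(\tau)\le3+|f(\tau,x)-\bar f(\tau)|$. Averaging over $A$, whose measure exceeds $1$, and using \eqref{poincare}, we obtain $\bar f(t)\le C\sqrt L$ for a.e.\ $t\in(-4,0)$.

\textbf{Step 3: conclusion.} Steps 1 and 2 give $\|f\|_{L^2(Q_2)}\le C\sqrt L$. Theorem~\ref{thm:max} applies, by \eqref{errors} and $f\ge1$. It gives $f\le C_1\sqrt L$ in $Q_1$, with $C_1=C_1(\Lambda,p)$. Now fix $\delta$ so small that $C_1\sqrt L\le L-\log2$. Then $f\le2-\log(2\delta)$ in $Q_1$, that is, $\ell(v)\ge\delta$ in $Q_1$. Therefore $\osc_{Q_1}v\le(1-\delta)\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $U\supset\mathcal K$. By Corollary~\ref{cor:bounded}, $v$ is bounded on $U$. Choose $\alpha\in(0,\sigma)$ with $4^{-\alpha}\ge1-\delta$. This choice depends only on $\Lambda$ and $p$.

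We return to the original variables. Let $Q_R(z_0)\subset U$ with $R\le r_0$, and put $\varphi(r)=r^{-\alpha}\osc_{Q_r(z_0)}v$. Theorem~\ref{thm:osc} gives
\[
\varphi(r)\le\max\{\varphi(4r),\,C_UR^{\sigma-\alpha}\}\qquad\text{for }0<r\le R/4,
\]
while $\varphi(r)\le4\varphi(R)$ for $R/4\le r\le R$. By induction, $\varphi(r)\le4\varphi(R)+C_UR^{\sigma-\alpha}$ for all $r\le R$. The oscillations of $\theta$ and $v=\theta^4$ are comparable on $U$, so
\begin{equation}\label{decay}
\osc_{Q_r(z_0)}\theta\le C_U\Big(\frac rR\Big)^\alpha\big(\osc_{Q_R(z_0)}\theta+R^\sigma\big),\qquad0<r\le R.
\end{equation}

The mean of $\theta$ over $Q_r(z)$ is continuous in $z$. By \eqref{decay} it converges as $r\to0$, locally uniformly in $U$. By Lebesgue's differentiation theorem the limit is a continuous representative of $\theta$.

Finally, fix $R\le r_0$ with $Q_R(z)\subset U$ for all $z\in\mathcal K$. Let $(t,x)$ and $(s,y)$ be distinct points of $\mathcal K$ with $s\le t$, and put $r=|x-y|+|t-s|^{1/2}$. If $r\le R$, both points lie in the closure of $Q_r(t,x)$, and \eqref{est:main} follows from \eqref{decay}. If $r>R$, it follows from the boundedness of $\theta$. \qed

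\section{An application: an exponent independent of the density}\label{sec:appl}

We prove Theorem~\ref{thm:exponent} by a compactness argument of the kind used by Caffarelli \cite{Caf}. At small scales the continuity equation freezes the density in time, and the limiting equation has Lipschitz solutions.

\begin{lemma}\label{lem:linear}
Let $c=c(x)$ be measurable, with $\Lambda^{-1}\le c\le4\Lambda$. Let $h$ be a continuous distributional solution of $\partial_t(ch)=\Delta h$ in $Q_{1/2}$ with $|h|\le1$. Then $\osc_{Q_\lambda}h\le C_*\lambda$ for $0<\lambda\le\frac14$, where $C_*=C_*(\Lambda)$.
\end{lemma}

This standard fact is proved in Appendix~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Fix a compact set $\mathcal K\subset U$ and any $\alpha\in(0,\sigma)$. Choose $\lambda\in(0,\frac14]$ with $C_*\lambda<\lambda^\alpha$. It suffices to find $r_1>0$ such that
\begin{equation}\label{improve}
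\osc_{Q_{\lambda r}(z)}\theta\le\lambda^\alpha\max\{\osc_{Q_r(z)}\theta,\,r^\alpha\}\qquad\text{for }z\in\mathcal K,\ 0<r\le r_1.
\end{equation}
Indeed, iterating \eqref{improve} gives $\osc_{Q_r(z)}\theta\le C_{\mathcal K}r^\alpha$, and we conclude as above.

Suppose that \eqref{improve} fails for some $z_n=(t_n,x_n)\in\mathcal K$ and $r_n\to0$. Let $\omega_n$ be the maximum on its right-hand side. Then $\omega_n\to0$, since $\theta$ is continuous. On $Q_1$ define
\[
(\rho_n,\theta_n,u_n)(t,x)=(\rho,\theta,r_nu)(t_n+r_n^2t,x_n+r_nx),\qquad\vartheta_n=\theta(z_n),\qquad h_n=\frac{\theta_n-\vartheta_n}{\omega_n}.
\]
Then $|h_n|\le1$ and $\osc_{Q_\lambda}h_n>\lambda^\alpha$. Estimate \eqref{decay}, with $R=r_n/2$ and the exponent of Section~\ref{sec:holder}, shows that the $h_n$ are equicontinuous on $\overline{Q_{1/2}}$. Along a subsequence, $h_n\to h$ uniformly there, $\vartheta_n\to\vartheta$, and $\rho_n\to\rho_\infty$ weakly-$*$ in $L^\infty$. As $u_n\to0$ uniformly, \eqref{eq:mass} gives $\partial_t\rho_\infty=0$.

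Subtract $c_v\vartheta_n$ times \eqref{eq:mass} from \eqref{eq:heat}, move $\vartheta_n^4\dv u$ to the right, rescale, and divide by $\omega_n$. The result is
\[
\partial_t(e_nh_n)+\dv(e_nh_nu_n)-\Delta(k_nh_n)=F_n,
\]
where
\[
e_n=c_v\rho_n+\int_0^14(\vartheta_n+s\omega_nh_n)^3\,ds,\qquad k_n=\int_0^1\kappa(\vartheta_n+s\omega_nh_n)\,ds.
\]
By \eqref{def:g}, $\|F_n\|_{L^p(Q_1)}\le C_Ur_n^\sigma/\omega_n\le C_Ur_n^{\sigma-\alpha}\to0$. Moreover $e_n\to c_v\rho_\infty+4\vartheta^3$ weakly-$*$, and $k_n\to\kappa(\vartheta)$ uniformly because $\kappa$ is continuous. Hence
\[
\partial_t(ch)=\Delta h\quad\text{in }Q_{1/2},\qquad c(x)=\frac{c_v\rho_\infty(x)+4\vartheta^3}{\kappa(\vartheta)},
\]
and $\Lambda^{-1}\le c\le4\Lambda$ by \eqref{def:Lambda}. Lemma~\ref{lem:linear} now gives $\lambda^\alpha\le\osc_{Q_\lambda}h\le C_*\lambda$, contrary to the choice of $\lambda$.
\end{proof}

\appendix
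\section{Proof of the linear estimate}\label{sec:app}

We use two interior estimates for the Laplacian on concentric balls $B\Subset B'$; see \cite[Theorems 8.8 and 3.9]{GT}:
\[
\|w\|_{H^2(B)}\le C\big(\|w\|_{L^2(B')}+\|\Delta w\|_{L^2(B')}\big),\qquad
\|\nabla w\|_{L^\infty(B)}\le C\big(\|w\|_{L^\infty(B')}+\|\Delta w\|_{L^\infty(B')}\big).
\]
In this appendix the constants also depend on the radii involved.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Since $c$ does not depend on $t$, mollifying $h$ over past times preserves the equation on a slightly shorter cylinder. We may therefore assume that all time derivatives of $h$ are bounded. Each of them solves the same equation, has a bounded Laplacian, and so is locally $H^2$ in space.

Multiply the equation by $\zeta^2\partial_th$ and by $\zeta^2h$, for suitable cutoffs $\zeta$, and use Young's inequality. This gives
\[
\|\partial_th\|_{L^2(Q_s)}\le C\|\nabla h\|_{L^2(Q_{s'})}\le C\|h\|_{L^2(Q_{s''})},\qquad s<s'<s''<\tfrac12.
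\]
Repeating the estimate for $\partial_th$ and $\partial_t^2h$, we get $\|\partial_t^kh\|_{L^2(Q_{2/5})}\le C$ for $k\le3$. Since $\Delta\partial_t^kh=c\,\partial_t^{k+1}h$, the first interior estimate bounds $\partial_th$ in $H^1(-\frac19,0;H^2(B_{1/3}))$, which embeds into $L^\infty(Q_{1/3})$. Thus $|\partial_th|+|\Delta h|\le C$ in $Q_{1/3}$. The second interior estimate gives $|\nabla h|\le C$ in $Q_{1/4}$, and the lemma follows.
\end{proof}

\end{document}
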